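\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tr{\operatorname{tr}}

\title{Phase separation from random initial data\\ in the Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the deterministic Cahn--Hilliard equation on $\R^d$, $d\ge1$, started from a stationary Gaussian field. For any mean in the spinodal interval and a Baire generic covariance, we prove that the phases separate completely: the energy per unit volume tends to zero. For covariances of short range, where that statement remains open, we prove that the solution cannot freeze into a pattern. The distance it travels, measured over dyadic time intervals, is infinite unless it relaxes to a constant outside the spinodal interval. This is a stable manifold theorem in infinite volume.
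\end{abstract}

\section{Introduction}

The demixing of a binary alloy with concentration $u(x,t)$, $x\in\R^d$, is described by the Cahn--Hilliard equation
\begin{align}
 \partial_tu&=\Delta\mu,\qquad \mu=-\Delta u+f(u),\label{CH}\\
 u(x,0)&=g(x).\label{init}
\end{align}
Here $f=W'$, and $W(u)=\frac18(1-u^2)^2$ on an interval that contains $[-2,2]$ and may be as long as we please. As is customary (see e.g.\ \cite{CM}) we make $W$ quadratic far away. Thus $W$ is smooth and even, $W''>0$ for $|u|\ge1$, and $W''$ equals a constant $\beta$ for large $|u|$. The minima $\pm1$ are the pure phases. A constant $m$ is linearly unstable when it lies in the spinodal interval $|m|<1/\sqrt3$.

Simulations show that random initial data break up into domains of the two phases. For $d\ge2$ these grow like $t^{1/3}$ \cite{Bray}. This was the reason given by Korvola, Kupiainen and Taskinen \cite{KKT} for posing \eqref{CH} in the whole space. They found the exponent $1/3$ in the relaxation of a single flat front under small localized perturbations; see also \cite{BKT,Ho,OSW}. For mixed initial data, Kohn and Otto \cite{KO} proved that in a time-averaged sense coarsening is no faster than $t^{1/3}$.

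We know of no published result in the opposite direction, not even that the domains keep growing. The obstacle is that \eqref{CH} has many stationary patterns of positive energy density. In an extended system the dissipation of energy shows only that the set of all equilibria is approached \cite{GS,Sl}. In a bounded domain every solution converges \cite{RH}, and the stable manifold theorem keeps typical solutions from converging to saddles. That argument gives nothing uniform in the volume, and a gradient flow in high dimension can stay near saddles for very long \cite{Du}. For the second order Allen--Cahn equation, coarsening on the line was studied in \cite{ER}, and the onset of curvature flow from random data in \cite{HLR}.

In this paper we let $g$ be a stationary Gaussian field with mean $m$. The energy density
\[
 E(t)=\E\bigl[\tfrac12|\nabla u(x,t)|^2+W(u(x,t))\bigr]
\]
does not depend on $x$, and it decreases to a limit $E_\infty$. The law of $g$ is determined by $m$ and by the spectral measure $\varrho$, whose Fourier transform is the covariance. Fix $\sigma>0$. Let $\cM$ be the set of even positive measures with $\int(1+|k|^2)\,d\varrho\le\sigma^2$, with the topology of weak convergence. It is a compact metrizable space.

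\begin{theorem}\label{th1}
Let $d\ge1$ and $|m|<1/\sqrt3$. For all $\varrho$ in a dense $G_\delta$ subset of $\cM$, the field $g$ is ergodic and $E(t)\to0$ as $t\to\infty$.
\end{theorem}

For these fields $u(x,t)$ converges in law to $\pm1$, with probabilities $(1\pm m)/2$, and $\E|u(x+h,t)-u(x,t)|^2\to0$ for every $h$. So the space divides into pure domains whose size tends to infinity.

Theorem \ref{th1} says nothing about a prescribed covariance. Our second result applies to a fixed field of short range,
\begin{equation}\label{short}
 g=m+\varphi*\mathsf w,\qquad
 |\nabla^j\varphi(x)|\le C_je^{-c|x|}\ \ (j\ge0),\qquad
 |\hat\varphi(k)|\ge ce^{-C|k|^p}.
\end{equation}
Here $\mathsf w$ is white noise, $m\in\R$ and $p\ge1$. Any nonzero multiple of a Gaussian is an admissible $\varphi$. We measure the distance travelled by the solution by
\[
 \Lambda(a,b)=\sum_{a\le2^j<b}\Bigl(2^j\int_{2^j}^{2^{j+1}}\E|\partial_tu|^2\,dt\Bigr)^{1/2}.
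\]
The total $\Lambda(1,\infty)$ is finite whenever the speed $(\E|\partial_tu|^2)^{1/2}$ is bounded by a decreasing integrable function. We write $s_-=\max(-s,0)$.

\begin{theorem}\label{th2}
Let $d\ge1$ and let $g$ satisfy \eqref{short}. There is an integer $K=K(d,p)$ with the following property. For every $\eps>0$ there is $\delta>0$ such that, for all large $t_0=2^j$ and $T=t_0^K$,
\[
 \Lambda(t_0,T)\le\delta\quad\Longrightarrow\quad
 \E\bigl[|\nabla u(T)|^2+f'(u(T))_-\bigr]\le\eps .
\]
\end{theorem}

In words, as long as there are interfaces or spinodal regions the solution keeps moving.

\begin{corollary}\label{cor}
Let $g$ satisfy \eqref{short}.
\begin{itemize}
\item[(a)] If $\Lambda(1,\infty)<\infty$, then $f'(m)\ge0$ and $u(x,t)\to m$ in mean square.
\item[(b)] The same holds if $\int_1^\infty t^{-1/2}(E(t)-E_\infty)^{1/2}dt<\infty$. In particular, for $|m|<1/\sqrt3$ the difference $E(t)-E_\infty$ is not $O(t^{-1-\alpha})$ for any $\alpha>0$.
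\item[(c)] If $\liminf_{t\to\infty}\E|\nabla u|^2>0$, then $\Lambda(1,t)\ge c\log\log t$ for large $t$.
\end{itemize}
\end{corollary}

\begin{remark}
Every periodic solution with spinodal mean does freeze, at a positive energy density. In the linearization about a stable constant, the speed decays like $t^{-1-d/4}$ and the excess energy like $t^{-d/2}$. So ordinary diffusive relaxation satisfies the hypothesis of (a) in every dimension, and that of (b) for $d\ge3$. The corollary excludes such relaxation to a pattern.
\end{remark}

\begin{remark}
We do not prove that $E_\infty=0$ for the fields \eqref{short}, and we do not prove the $t^{1/3}$ law. Theorem \ref{th2} leaves open a perpetual motion along unstable patterns that dissipates only a finite energy per unit volume. No rate can hold in Theorem \ref{th1}. Indeed, periodic laws are dense and have $E_\infty>0$. So for any $\omega(t)\to0$ the generic law has $E(t)>\omega(t)$ at arbitrarily large times.
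\end{remark}

Theorem \ref{th1} combines classical finite volume tools with a quantitative instability lemma and a category argument. The main work is in Theorem \ref{th2}. There the classical cone argument fails, because the solution is not uniformly close to any equilibrium and the linearization has no spectral gap. We compare instability with entropy instead, in the spirit of \cite{Y,Bu}. In a volume $N$ and up to time $T$, all slowly moving solutions lie in $e^{o(NT)}$ very thin tubes. A tube that ends near a pattern has probability at most $e^{-cNT}$.

Section \ref{sec:lin} introduces the linearized equation and states the five lemmas we need. Sections \ref{sec:th1} and \ref{sec:th2} deduce the theorems from them. The lemmas are proved in Sections \ref{sec:spec}--\ref{sec:last}.

\section{Linearization}\label{sec:lin}

Write $f(u)=\beta u+f_0(u)$, so that $f_0$ and all its derivatives are bounded. With $S(t)=e^{-t(\Delta^2-\beta\Delta)}$ the problem \eqref{CH}--\eqref{init} becomes
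\begin{equation}\label{duh}
 u(t)=S(t)g+\int_0^t\Delta S(t-s)f_0(u(s))\,ds .
\end{equation}
We solve it in $X=L^2(\R^d,e^{-|x|}dx)$.

Most of the analysis takes place on the torus $\T_L=(\R/L\mathbb Z)^d$, $L\ge1$, of volume $N=L^d$. There $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\T_L)$, a dot denotes $\partial_t$, and
\[
 \cE(u)=\fint\tfrac12|\nabla u|^2+W(u),\qquad
 \cP(u)=\fint|\nabla u|^2+f'(u)_- .
\]
Along solutions $\dot\cE=-\fint|\nabla\mu|^2$. Unless we say otherwise, constants do not depend on $L$ or on the times involved.

The difference $v=u-\tilde u$ of two solutions satisfies
\begin{equation}\label{veq}
 \dot v=\Delta(-\Delta v+Vv),\qquad V=V_{u,\tilde u}=\int_0^1f'(\tilde u+sv)\,ds .
\end{equation}
All potentials below obey $|V|\le\sup|f'|$.

\begin{lemma}\label{L1}
\begin{itemize}
\item[(a)] For $g\in X$ equation \eqref{duh} has a unique global solution, and
\[
 \|v(t)\|_X+t^{1/4}\|\nabla v(t)\|_X\le Ce^{Ct}\|g-\tilde g\|_X .
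\]
\item[(b)] Let $\|g\|_{C^n}\le\Gamma$, where $\Gamma\ge1$, and let $1\le j\le n$. Then $\|\nabla^ju(t)\|_\infty\le C_n\Gamma^j$ for all $t$, and $\|\nabla^ju(t)\|_\infty\le C_n$ for $t\ge\Gamma^2$. If $g$ is stationary and all its derivatives have all moments, then every moment of $\nabla^ju(x,t)$, $j\ge1$, is bounded in terms of these, uniformly in $t$.
\item[(c)] On $\T_L$, solutions of the linear equation \eqref{veq} satisfy
\[
 \|v(t)\|+t^{1/4}\|\nabla v(t)\|\le Ce^{Ct}\|v(0)\|,\qquad
 \|v(t)\|_{H^1}\le Ce^{Ct}\|v(0)\|_{H^1},
\]
and $\|v(1)\|_\infty\le C\|v(0)\|$.
\end{itemize}
\end{lemma}

Let $\cH\subset L^2(\T_L)$ be the functions of mean zero. If $u$ and $\tilde u$ have the same mean, then $y=|\nabla|^{-1}v\in\cH$ solves $\dot y=A_Vy$, where
\[
 A_V=-\Delta^2-|\nabla|V|\nabla| .
\]
This operator is self-adjoint on $\cH$, and
\begin{equation}\label{form}
 \tfrac12\|\Delta y\|^2-C\|y\|^2\le-\la y,A_Vy\ra\le2\|\Delta y\|^2+C\|y\|^2 .
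\end{equation}
The first fact about it is that a nearly stationary pattern has extensively many unstable directions.

\begin{lemma}\label{L2}
For $\eps,B>0$ there is $c_0\in(0,1)$ with the following property. Let $L\ge1/c_0$, and let $u$ be a smooth function on $\T_L$ with
\[
 \|\nabla u\|_\infty\le B,\quad\fint u^2\le B,\quad\fint|\nabla\mu|^2\le c_0,\quad\cP(u)\ge\eps .
\]
Then $A_{f'(u)}$ has at least $c_0N$ eigenvalues in $[c_0,\infty)$.
\end{lemma}

We relate these directions to the initial data through the adjoint equation $\dot\psi=-A_V\psi$, solved backward in time.

\begin{lemma}\label{L3}
Let $V$ be smooth with $|\dot V|\le\Gamma$ on $[0,t_0]$, where $\Gamma,t_0\ge1$. Let $\psi$ solve the adjoint equation with $\psi(t_0)\ne0$. Then $\psi(0)\ne0$. If moreover $\la\psi,A_V\psi\ra\ge0$ at time $t_0$, then
\[
 \|\Delta\psi(0)\|\le C\Gamma t_0\|\psi(0)\|,\qquad
 \sup_{t\le t_0}\|\psi(t)\|\le e^{C\Gamma^2t_0^3}\|\psi(0)\| .
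\]
\end{lemma}

The last two lemmas are used only for Theorem \ref{th2}. Fix an integer
\[
 K\ge\max\{9(3d+10),\,2d+2p+9\}.
\]
For a large power of two $t_0$ put
\begin{equation}\label{par}
 T=t_0^K,\qquad L=T^2,\qquad\kappa=t_0^2,\qquad r=e^{-t_0^8}.
\end{equation}
Let $\cY\subset\cH$ be spanned by the Fourier modes with $0<|k|\le\kappa$. Its dimension $M$ is at most $CNt_0^{2d}$.

Let $I$ run over the intervals $[2^j,2^{j+1}]\subset[t_0,T]$, and let $0<\delta\le1$. We call a smooth solution on $\T_L$ \emph{slow} if
\begin{equation}\label{slow}
 \|g\|_{C^8}\le t_0^{1/2}\quad\text{and}\quad\sum_Ia_I\le\delta,\qquad\text{where } a_I^2=|I|\int_I\fint\dot u^2\,dt .
\end{equation}
By Lemma \ref{L1}(b) and \eqref{slow}, a slow solution satisfies
\begin{align}
 |\nabla u|+|\nabla^2u|\le Ct_0,\qquad|\dot u|\le Ct_0^2&\quad\text{for all }t,\label{early}\\
 |\nabla u|+|\nabla^2u|+|\dot u|+|\nabla\dot u|+|\ddot u|\le C&\quad\text{for }t\ge t_0,\label{late}
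\end{align}
and
\begin{equation}\label{L2t}
 \int_{t_0}^T\|\dot u\|^2dt\le N/t_0 .
\end{equation}

\begin{lemma}\label{L4}
Consider a family of slow solutions whose initial data differ from one another by elements of $\cY$. For large $t_0$ it can be split into at most $e^{CNT/t_0}$ subfamilies, called tubes, such that any $u,\tilde u,\bar u$ in the same tube satisfy
\[
 \|u-\tilde u\|\le1,\qquad\|V_{u,\tilde u}-f'(\bar u)\|_{C^1}\le r\qquad\text{for all }t\in[0,T].
\]
\end{lemma}

If $A$ does not depend on time, then $\log\|y(t)\|$ is convex, so no solution can first outgrow $e^{\lambda t}$ and then fall behind it. Along a slow solution this remains true up to a small number of exceptional directions.

\begin{lemma}\label{L5}
Let $\bar u$ be slow, let $A=A_{f'(\bar u)}$, and let $0<\lambda_0\le1$. There are $\lambda\in[\lambda_0,2\lambda_0]$ and an orthogonal projection $\Pi$ in $L^2([t_0,T];\cH)$, of rank at most $C(\delta+1/t_0)N/\lambda_0$, such that
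\begin{equation}\label{weighted}
 \frac c{T^2}\int_{t_0}^T\|z\|_{H^2}^2\le\int_{t_0}^T\|\dot z\mp(A-\lambda)z\|^2
 \pm\Bigl[\la z,(A-\lambda)z\ra\Bigr]_{t_0}^T+C\|\Pi z\|^2
\end{equation}
for every smooth $z$ and both choices of sign. The constants depend only on $d$ and $W$.
\end{lemma}

\section{Proof of Theorem \ref{th1}}\label{sec:th1}

We first treat a fixed torus. Constants in the next proof may depend on $L$.

\begin{proposition}\label{P1}
Let $g$ be a smooth Gaussian field on $\T_L$ with spatial mean $m\in(-1,1)$. Suppose that its remaining real Fourier coefficients are independent and nondegenerate. Then almost surely $u(t)$ converges in $C^2$ to an equilibrium $u_\infty$ with $|u_\infty|<2$ and $A_{f'(u_\infty)}\le0$.
\end{proposition}

\begin{proof}
By Lemma \ref{L1}(b) the orbit is precompact in every $C^n$. Its limit points are equilibria, that is, they have constant $\mu$. For such a function $f(\max u)\le\mu\le f(\min u)$. If it is not constant, this forces $|u|\le2/\sqrt3$. So $W$ is analytic on a neighbourhood of the range of any limit point $u_*$.

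The \L ojasiewicz--Simon inequality therefore applies. There is $\theta\in[\frac12,1)$ such that
\[
 |\cE(u)-\cE(u_*)|^\theta\le C\Bigl\|\mu-\fint\mu\Bigr\|
\]
for all $u$ of mean $m$ in a $C^{2,\alpha}$ neighbourhood of $u_*$. This is \cite[Theorem 3]{FM}, applied to the mean zero subspaces of $C^{2,\alpha}$, $C^\alpha$, $H^2$ and $L^2$. In that neighbourhood
\[
 -\frac d{dt}(\cE-\cE(u_*))^{1-\theta}\ge c\|\nabla\mu\|=c\|\dot u\|_{\dot H^{-1}} .
\]
All the norms involved induce the same topology on the closure of the orbit. Hence $u(t)\to u_*$, as in \cite{RH}.

Now let $u_*$ be an equilibrium for which $A_*=A_{f'(u_*)}$ has a positive eigenvalue. Choose $\lambda>0$ below it and outside the spectrum, and put $J=\operatorname{sgn}(A_*-\lambda)$. Suppose that two solutions stay within $\eta$ of $u_*$, in the sup norm, for $t\ge n$. Their difference satisfies
\[
 \frac12\frac d{dt}\la y,Jy\ra\ge\lambda\la y,Jy\ra+\la y,|A_*-\lambda|y\ra-C\eta\|y\|_{H^2}^2\ge\lambda\la y,Jy\ra,
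\]
provided $\eta=\eta(u_*)$ is small. Since $y$ stays bounded, it follows that
\begin{equation}\label{cone}
 \la y(n),Jy(n)\ra\le0 .
\end{equation}

Let $\Sigma$ be the set of initial data of such solutions, and let $g\in\Sigma$. The derivative $\Phi$ at $g$ of the time $n$ map, written in the variable $y$, has dense range, because its adjoint is injective by Lemma \ref{L3}. So there is a mean zero trigonometric polynomial $h$ with rational coefficients such that $\la\Phi h,J\Phi h\ra>0$. By \eqref{cone}, $g+s|\nabla|h\notin\Sigma$ for small $s\ne0$.

Thus $\Sigma$ is a countable union of Borel sets $\Sigma_h$, each of which meets every line in the direction $|\nabla|h$ in a countable set. By Fubini's theorem $\Sigma$ has probability zero. Countably many of the balls of radius $\eta(u_*)/2$ cover the unstable equilibria. A union over these balls and over $n$ finishes the proof.
\end{proof}

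Next we show that stable equilibria on a large torus are almost completely separated:
\begin{equation}\label{stable}
 \sup\Bigl\{\cE(u):u\text{ an equilibrium on }\T_L,\ \fint u=m,\ A_{f'(u)}\le0\Bigr\}\to0
\end{equation}
as $L\to\infty$.

Take a sequence of such equilibria with $L\to\infty$. They satisfy $|u|<2$, so $\mu$ and $\nabla u$ are uniformly bounded. Lemma \ref{L2} gives $\cP(u)\to0$. Since $\Delta u=f(u)-\mu$,
\[
 \fint(f(u)-\mu)^2=-\fint f'(u)|\nabla u|^2\to0 .
\]
The function $G=W(u)-\mu u$ satisfies $\nabla G=\nabla\cdot(\nabla u\otimes\nabla u-\frac12|\nabla u|^2\,\mathrm{Id})$. By Plancherel's theorem,
\[
 \fint\Bigl|G-\fint G\Bigr|^2\le C\fint|\nabla u|^4\to0 .
\]
Along a subsequence $\mu\to\mu_*$, and the distribution of the values of $u$ converges to a probability measure of mean $m$. This measure is carried by $\{f=\mu_*,\ f'\ge0\}$, and $W(s)-\mu_*s$ is constant on its support.

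The set $\{f=\mu_*,\ f'\ge0\}$ contains at most two points, $u_-\le-1/\sqrt3$ and $u_+\ge1/\sqrt3$. Both must be charged, because $|m|<1/\sqrt3$. The difference of the values of $W(s)-\mu_*s$ at $u_+$ and $u_-$ has derivative $u_--u_+<0$ with respect to $\mu_*$, and it vanishes at $\mu_*=0$. Hence $\mu_*=0$ and $u_\pm=\pm1$. This proves \eqref{stable}.

We now pass to $\R^d$. For $t>0$, the number $E(t)$ depends continuously on $\varrho\in\cM$. Indeed, the fields $g$ are bounded in mean square in $H^1(e^{-|x|/2}dx)$, which embeds compactly in $X$. So their laws on $X$ converge when the covariances do. By stationarity, $E(t)$ is a fixed multiple of the expectation of
\[
 \int\bigl(\tfrac12|\nabla u(t)|^2+W(u(t))\bigr)e^{-|x|}dx .
\]
By Lemma \ref{L1}(a) this is a continuous function of $g\in X$ of quadratic growth. It is uniformly integrable because $g$ is Gaussian.

Every $\varrho\in\cM$ is the limit, as $L\to\infty$, of measures $\varrho_L\in\cM$ carried by $(2\pi/L)\mathbb Z^d\setminus\{0\}$, with positive and rapidly decaying weights at all these points. To obtain them, truncate $\varrho$, multiply it by a factor slightly below one, move its mass symmetrically to nearby lattice points, and add a tiny multiple of $\sum e^{-|k|^2}\delta_k$.

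The field with spectral measure $\varrho_L$ is periodic and satisfies the hypotheses of Proposition \ref{P1}. For it, $E(t)=\E\,\cE(u(t))$ decreases to $\E\,\cE(u_\infty)$. By \eqref{stable} this limit tends to zero as $L\to\infty$.

By continuity, $E(t)$ is nonincreasing for every $\varrho\in\cM$. The sets $\{\varrho:\inf_tE(t)<1/n\}$ are open, and we have just seen that they are dense. The sets of measures all of whose atoms are smaller than $1/n$ are also open and dense. A stationary Gaussian field whose spectral measure has no atoms is ergodic, by the classical theorem of Maruyama. Baire's theorem completes the proof. \qed

\section{Proof of Theorem \ref{th2}}\label{sec:th2}

We use the parameters \eqref{par}. Let $\mathsf w_L$ be the periodic extension of the restriction of $\mathsf w$ to $[-L/2,L/2)^d$. Let $u_L$ be the solution with initial datum $g_L=m+\varphi*\mathsf w_L$. This is a stationary Gaussian field on $\T_L$. Its coefficients in the real orthonormal Fourier basis are independent, with standard deviations $|\hat\varphi(k)|$. The main estimate is the following.

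\begin{proposition}\label{P2}
For $\eps,B>0$ there are $\delta,c>0$ such that, for all large $t_0$,
\[
 \mathbb P\Bigl(u_L\text{ is slow},\ \fint u_L(T)^2\le B,\ \cP(u_L(T))\ge\eps\Bigr)\le e^{-cNT}.
\]
\end{proposition}

\begin{proof}
We drop the subscript $L$. Condition on the Fourier coefficients of $g$ outside $\cY$, and parametrize the others by $\xi=|\nabla|^{-1}P_{\cY}g\in\cY$, where $P_\cY$ is the orthogonal projection. By \eqref{short} the density of $\xi$ is at most $e^{CM\kappa^p}\le e^{CNT/t_0}$.

Split the solutions in the event into tubes by Lemma \ref{L4}. It suffices to show that the values of $\xi$ in any one tube have outer Lebesgue measure at most $e^{-cNT}$. Fix a tube and a solution $\bar u$ in it, and put $A=A_{f'(\bar u)}$.

\medskip\noindent\emph{Unstable directions at time $T$.}
By \eqref{late} and \eqref{L2t}, $\fint\dot{\bar u}(T)^2\le Ct_0^{-2/3}$. The chemical potential of $\bar u(T)$ has $\fint\bar\mu^2\le C(1+B)$. Therefore $\fint|\nabla\bar\mu|^2=-\fint\bar\mu\,\dot{\bar u}$ tends to zero as $t_0\to\infty$. By Lemma \ref{L2}, $A(T)$ has at least $c_0N$ eigenvalues in $[c_0,\infty)$, where $c_0$ does not depend on $\delta$ or $t_0$.

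Apply Lemma \ref{L5} with $\lambda_0=c_0/3$. Choose $\delta$ so small that, for large $t_0$, the rank of $\Pi$ is at most $c_0N/4$.

\medskip\noindent\emph{Differences of solutions.}
Let $u,\tilde u$ be in the tube, and put $y=|\nabla|^{-1}(u-\tilde u)$ and $z=e^{-\lambda t}y$. By Lemma \ref{L4},
\[
 \dot y=Ay+F,\qquad\|F\|\le Cr\|y\|_{H^2},\qquad\|y\|\le L .
\]
Since $y(0)\in\cY$, Lemma \ref{L1}(c) and \eqref{form} give $\|y(t)\|_{H^2}\le e^{Ct_0}\|y(0)\|$ for $t\le t_0$.

Use \eqref{weighted} with the upper sign. The term containing $F$ is absorbed on the left, because $r\ll1/T$. By \eqref{form} the boundary terms are at most $C\|z(T)\|^2+C\|z(t_0)\|_{H^2}^2$. Powers of $T$ are smaller than $e^{t_0}$, so
\begin{equation}\label{fwd}
 \Bigl(\int_0^Te^{-2\lambda t}\|y\|_{H^2}^2\,dt\Bigr)^{1/2}\le e^{Ct_0}\bigl(\|y(0)\|+\|\Pi z\|+e^{-\lambda T}\bigr).
\end{equation}

\medskip\noindent\emph{Adjoint solutions.}
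Consider the solutions of $\dot\psi=-A\psi$ on $[0,T]$ such that $\psi(T)$ lies in the spectral subspace $\{A(T)\ge3\lambda_0\}$ and $\zeta=e^{\lambda t}\psi$ satisfies $\Pi\zeta=0$. They form a space of dimension at least $3c_0N/4$. For them \eqref{weighted}, with the lower sign, gives
\[
 \lambda_0\|\zeta(T)\|^2+\frac c{T^2}\int_{t_0}^T\|\zeta\|^2\le\la\zeta,(A-\lambda)\zeta\ra\big|_{t=t_0}\le C\|\zeta(t_0)\|^2 .
\]
In particular $\la\psi,A\psi\ra\ge0$ at time $t_0$, and $\psi(t_0)\ne0$ unless $\psi=0$. By \eqref{early}, Lemma \ref{L3} applies with $\Gamma=Ct_0^2$. It yields
\begin{equation}\label{adj}
 e^{\lambda T}\|\psi(T)\|+\Bigl(\int_0^Te^{2\lambda t}\|\psi\|^2dt\Bigr)^{1/2}\le e^{Ct_0^7}\|\psi(0)\|,
\end{equation}
and $\|\Delta\psi(0)\|\le Ct_0^3\|\psi(0)\|$. As $\kappa^2=t_0^4$, the last bound implies $\|\psi(0)\|\le2\|P_\cY\psi(0)\|$. So the vectors $P_\cY\psi(0)$ form a subspace $\cZ\subset\cY$ with $\dim\cZ\ge3c_0N/4$.

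\medskip\noindent\emph{The measure of the tube.}
We have $\frac d{dt}\la\psi,y\ra=\la\psi,F\ra$. Integrating over $[0,T]$ and using \eqref{fwd} and \eqref{adj}, we get
\[
 |\la\psi(0),y(0)\ra|\le e^{Ct_0^7}\|\psi(0)\|\Bigl(e^{-\lambda T}+r\bigl(\|y(0)\|+\|\Pi z\|\bigr)\Bigr).
\]
Put $\rho=e^{-\lambda_0T/2}$ and recall that $r=e^{-t_0^8}$. For large $t_0$ it follows that
\[
 \|P_\cZ y(0)\|\le\tfrac12\bigl(\|y(0)\|+\|\Pi z\|\bigr)+\rho .
\]
With $\cZ^\perp$ the orthogonal complement of $\cZ$ in $\cY$, this gives
\begin{equation}\label{graph}
 \|y(0)\|\le2\bigl(\|P_{\cZ^\perp}y(0)\|+\|\Pi z\|+\rho\bigr).
\end{equation}

Assign to each $u$ in the tube the pair $(P_{\cZ^\perp}y(0),\Pi z)$ formed from $u-\bar u$. These pairs lie in a ball of radius $T^C$, in a space of dimension $D\le M-c_0N/2$. Cover that ball by $(CT^C/\rho)^D$ balls of radius $\rho$. By \eqref{graph}, the values of $\xi$ that correspond to one small ball form a set of diameter at most $C\rho$ in $\cY$. Hence the tube has measure at most
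\[
 (CT^C/\rho)^D(C\rho)^M\le T^{CM}\rho^{c_0N/2}\le\exp\bigl(CNT/t_0-c_0\lambda_0NT/4\bigr).
\]
For large $t_0$ this is the required bound.
\end{proof}

We now deduce the theorem. By \eqref{short}, $\E\|g-g_L\|_X^2\le Ce^{-cL}$. Since $L=T^2$, Lemma \ref{L1}(a) gives $\E\|u(t)-u_L(t)\|_X^2\le Ce^{-cT^2}$ for $t\le T$. Interpolation with the moment bounds of Lemma \ref{L1}(b) extends this, with a smaller $c$, to the spatial derivatives of order at most four, and hence to $\dot u$. Both fields are stationary. So the expectations in Theorem \ref{th2} change by at most $Ce^{-cT^2}$ when $u$ is replaced by $u_L$.

Suppose that, for some large $t_0$,
\[
 \Lambda(t_0,T)\le\delta',\qquad\E\bigl[|\nabla u(T)|^2+f'(u(T))_-\bigr]>2\eps .
\]
Then $\E\,\cP(u_L(T))\ge\frac32\eps$. The second moment of $\cP(u_L(T))$ is bounded, so $\cP(u_L(T))\ge\eps$ with probability at least $q=c\eps^2$.

The energy decreases, so $\E\fint u_L(T)^2\le C$. Choose $B$ such that $\fint u_L(T)^2>B$ has probability at most $q/4$, and take $\delta$ from Proposition \ref{P2}. By Jensen's inequality $\E\sum_Ia_I\le2\delta'$. With $\delta'=q\delta/8$, the event $\sum_Ia_I>\delta$ has probability at most $q/4$. Finally, Gaussian tail bounds on each unit cube show that $\|g_L\|_{C^8}>t_0^{1/2}$ has probability at most $CNe^{-ct_0}$, which tends to zero.

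So the event in Proposition \ref{P2} has probability at least $q/4$. This is impossible for large $t_0$, and Theorem \ref{th2} follows after renaming $\eps$ and $\delta'$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
(a) By the Cauchy--Schwarz inequality, $\int_1^\infty(\E\dot u^2)^{1/2}dt\le\Lambda(1,\infty)$. So $u(x,t)$ has a mean square limit $u_\infty(x)$. By Theorem \ref{th2}, $\E[|\nabla u|^2+f'(u)_-]\to0$ along a sequence of times. Hence $u_\infty$ does not depend on $x$, and $f'(u_\infty)\ge0$. A translation invariant function of white noise is deterministic, and $\E u=m$ at all times. Thus $u_\infty=m$.

(b) Stationarity and Lemma \ref{L1}(b) allow us to integrate by parts under the expectation. With $\mathcal D=\E|\nabla\mu|^2=-\dot E$ we get
\[
 \dot{\mathcal D}=-2\E\bigl[|\nabla\dot u|^2+f'(u)\dot u^2\bigr],\qquad
 \E\dot u^2\le\mathcal D^{1/2}\bigl(\E|\nabla\dot u|^2\bigr)^{1/2}.
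\]
Therefore $\dot{\mathcal D}+\E\dot u^2\le C\mathcal D$. A cutoff in time gives
\[
 \int_t^{2t}\E\dot u^2\le C\bigl(E(t/2)-E_\infty\bigr)\qquad(t\ge2).
\]
Since $E$ is monotone, the hypothesis of (b) implies that of (a).

(c) By Theorem \ref{th2}, each of the consecutive intervals $[t_0^{K^i},t_0^{K^{i+1}}]$ contributes at least $\delta$ to $\Lambda$.
\end{proof}

\section{The spectrum}\label{sec:spec}

We prove Lemma \ref{L2}. The operator $H=-\Delta+f'(u)$ has the approximate zero modes $\partial_ju$, since $H\partial_ju=\partial_j\mu$. We compare them with a positive solution, as in \cite{BCN}.

Let $R$ be large and $L\ge R$. Tile $\T_L$ by equal cubes of side between $R$ and $2R$. Call a cube unstable if $H$ has a Dirichlet eigenvalue $\le-R^{-2}$ on it, and stable otherwise. Suppose that $\fint|\nabla\mu|^2\le R^{-2}$ and that at most a fraction $1/R$ of the cubes is unstable. We show that $\cP(u)\to0$ as $R\to\infty$. Constants may depend on $B$.

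On a stable cube $Q$ the equation $(H+R^{-2})\phi=0$ has a positive solution. By Harnack's inequality and the interior gradient estimate, $b=\nabla\log\phi$ satisfies $|b|\le C$ at distance at least $1$ from $\partial Q$. Let $Q'$ be the set of points at distance at least $\sqrt R$ from $\partial Q$. Take a cutoff $\chi$ supported in $Q$, with $\chi=1$ on $Q'$ and $|\nabla\chi|\le CR^{-1/2}$. For $w=\partial_ju$,
\begin{align*}
 \int_{Q'}|\nabla w-bw|^2&\le\la\chi w,(H+R^{-2})\chi w\ra\\
 &=\int\chi^2w\,\partial_j\mu+\bigl(|\nabla\chi|^2+R^{-2}\chi^2\bigr)w^2 .
\end{align*}
Let $\Omega$ be the union of the sets $Q'$, and put $e=1_\Omega|\nabla w-bw|$. Summing over the stable cubes gives $\fint e^2\le C/R$.

Consider a segment of length $l\ge1$ in $\Omega$, parallel to the $j$-th axis. If $w$ has no zero on it, the integral of $|w|$ over it is the absolute difference of the values of $u$ at its ends. If $w$ has a zero, Gronwall's inequality bounds $|w|$ by $e^{Cl}$ times the integral of $e$ over the segment. The segments not contained in $\Omega$ make up a fraction at most $ClR^{-1/2}$ of all segments. Averaging over all of them, we get
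\[
 \fint|w|\le C/l+Ce^{Cl}R^{-1/2}.
\]
With $l$ a small multiple of $\log R$, this gives $\fint|\nabla u|^2\le C/\log R$.

Next put $h=f'(u)_-$, so that $|\nabla h|\le C|\nabla u|$. Testing the stability of $Q$ with $\chi h$ gives
\[
 \int\chi^2h^3\le\int|\nabla(\chi h)|^2+R^{-2}\chi^2h^2 .
\]
Hence $\fint h^3\le C/\log R$, and $\cP(u)\to0$ as claimed.

Thus, if $\cP(u)\ge\eps$, we can fix $R=R(\eps,B)$ so that at least $c_1N$ cubes are unstable, with $c_1=c_1(R)>0$. Their lowest eigenfunctions, extended by zero, span a space on which $\la v,Hv\ra\le-R^{-2}\|v\|^2$. Require in addition that the Fourier coefficients of $v$ vanish for $|k|\le\kappa_0$. These are at most $C(1+\kappa_0L)^d$ conditions, which is less than $c_1N/2$ for small $\kappa_0$ and large $L$. On the remaining space, $y=|\nabla|^{-1}v$ satisfies
\[
 \la y,A_{f'(u)}y\ra=-\la v,Hv\ra\ge R^{-2}\kappa_0^2\|y\|^2 .
\]
The minimax principle completes the proof. \qed

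\section{Estimates for the tubes}\label{sec:tubes}

We prove Lemma \ref{L4}. The idea is that a slow solution is determined, with a Lipschitz bound, by its initial datum and by $o(NT)$ space-time averages. Related coverings of pieces of trajectories appear in \cite{MP}. Zelik \cite{Z} showed that formally gradient reaction--diffusion systems have zero space-time entropy.

Put $\gamma=1/(3d+10)$ and $\tau=T^\gamma$. Divide $\T_L\times[t_0,T]$ into blocks, each the product of a unit cube and an interval of length between $\tau$ and $2\tau$. Call a block bad for $u$ if it reaches the time $T$, or if $|\dot u|>\tau^{-2}$ somewhere in it. Call the other blocks good.

By \eqref{late}, a bad block of the second kind contributes at least $c\tau^{-2d-6}$ to $\iint\dot u^2$. By \eqref{L2t} there are therefore at most $CN\tau^{2d+6}$ bad blocks. Sort the solutions into classes according to their set of bad blocks. There are at most $2^{NT/\tau}$ classes, and we fix one of them.

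Let $h>0$ be a small constant, to be chosen below. Cut each good block into cells of side comparable to $h$ and duration comparable to $h^2\tau$. Cut each bad block into cells of side comparable to $h/\tau$ and duration comparable to $(h/\tau)^2$. The number of cells is
\[
 n\le C_hN\bigl(T/\tau+\tau^{2d+6}\tau^{d+3}\bigr)\le C_hNT^{1-\gamma}.
\]
Let $\Pi_0$ be the orthogonal projection in $L^2(\T_L\times[t_0,T])$ onto the functions that are constant on each cell.

Let $v$ be the difference of two solutions in the class. Put $\nu=-\Delta v+Vv$, so that $\dot v=\Delta\nu$. With integrals over $\T_L\times[t_0,T]$, write
\[
 Y=\iint v^2,\qquad Y_b=\iint_{\rm bad}v^2,\qquad Z=\|v(t_0)\|_{H^1}^2+\|\Pi_0v\|^2 .
\]
From $\frac d{dt}\|v\|^2\le-\|\Delta v\|^2+C\|v\|^2$ we obtain
\begin{equation}\label{t1}
 \iint|\nabla v|^2+\sup_{[t_0,T]}\|v\|^2\le C(Y+Z),\qquad\|v(T)\|^2\le CY_b .
\end{equation}
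Next we use the identity
\[
 \frac12\frac d{dt}\int|\nabla v|^2+Vv^2=-\int|\nabla\nu|^2+\frac12\int\dot Vv^2 .
\]
We have $|\dot V|\le C\tau^{-2}$ on good blocks and $|\dot V|\le C$ on bad ones. Hence
\begin{equation}\label{t2}
 \iint|\nabla\nu|^2\le C\bigl(Z+Y_b+\tau^{-2}Y\bigr).
\end{equation}

On a cell of side $a$ and duration $s$, Poincar\'e's inequality takes the form
\[
 \iint|v-\Pi_0v|^2\le C\iint a^2|\nabla v|^2+s^2a^{-2}|\nabla\nu|^2 .
\]
To see this, compare $v$ with a smoothly weighted spatial average and differentiate that average in time. Summing over the bad cells and using \eqref{t1} and \eqref{t2} gives
\[
 Y_b\le Z+Ch^2\tau^{-2}(Y+Z).
\]
So \eqref{t2} improves to $\tau^2\iint|\nabla\nu|^2\le C(\tau^2Z+Y)$. Summing now over all cells gives
\[
 Y\le Z+Ch^2\iint|\nabla v|^2+\tau^2|\nabla\nu|^2\le C\tau^2Z+Ch^2Y,
\]
with $C$ independent of $h$. Fix $h$ so small that the last term is absorbed. Together with \eqref{t1} and Lemma \ref{L1}(c), this shows that
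\begin{equation}\label{t3}
 \sup_{[0,T]}\|v(t)\|\le e^{Ct_0}\bigl(\|\Pi_0v\|+\|v(0)\|\bigr).
\end{equation}

By \eqref{slow} and \eqref{early}, the pairs $(\Pi_0u,P_\cY g)$ lie in a ball of radius $T^C$ in a space of dimension $n+M$. Partition that ball into sets of diameter $r^{C_2}$, where $C_2$ is a large constant, and define the tubes accordingly.

By \eqref{t3}, two solutions in a tube are within $r^{C_2-1}$ of each other in $L^2$ at all times. Interpolation with \eqref{early} gives $\|v\|_{C^1}\le Ct_0\|v\|^\alpha$ for some $\alpha=\alpha(d)>0$. If $C_2$ is large, both assertions of the lemma follow. The logarithm of the number of tubes is at most
\[
 NT/\tau+C(n+M)t_0^8\le CNT/t_0,
\]
by the choice of $K$. \qed

\section{Estimates for the propagator}\label{sec:prop}

We prove Lemma \ref{L5}. The proof is an eigenvalue count of Lieb--Thirring type in the time variable, in the manner of \cite{EF}. Averaging over $\lambda$ replaces the missing spectral gap.

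Put $V=f'(\bar u)$. Expanding the square, we see that the first two terms on the right of \eqref{weighted} add up to
\begin{equation}\label{expand}
 \int_{t_0}^T\|\dot z\|^2+\|(A-\lambda)z\|^2\pm\la z,\dot Az\ra,\qquad
 \la z,\dot Az\ra=-\int\dot V\,(|\nabla|z)^2 .
\end{equation}

We first remove the high modes. Let $P(t)$ be the spectral projection of $A(t)$ onto $[-\Theta,\infty)$, where $\Theta\ge4$ is a large constant. By \eqref{form},
\[
 \|\nabla(1-P)z\|^2\le C\Theta^{-1}\|(A-\lambda)z\|^2 .
\]
Since $|\dot V|\le C$, we can fix $\Theta$ so that
\begin{equation}\label{U}
 |\la z,\dot Az\ra|\le\la z,Uz\ra+\tfrac14\|(A-\lambda)z\|^2,\qquad U=2P\,|\nabla|\,|\dot V|\,|\nabla|\,P .
\end{equation}
By \eqref{form} again, $P$ has rank at most $CN$ and $|\nabla|P$ is bounded on $L^2$. In particular $0\le U\le C$.

Write $Py=e^{A}e^{-A}Py$ and apply the last bound of Lemma \ref{L1}(c) with $V$ frozen in time. This gives $\||\nabla|Py\|_\infty\le C\|y\|$. So for an orthonormal basis $y_i$ of the range of $P$, the functions $e_i=|\nabla|y_i$ satisfy $\sum_ie_i(x)^2\le C$ at every point. Therefore
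\begin{equation}\label{HS}
 \tr U^2\le C\sum_i\|\dot Ve_i\|^2\le C\|\dot{\bar u}\|^2 .
\end{equation}

On each dyadic interval $I$ put $\eta=a_I/|I|+|I|^{-2}$, so that $T^{-2}\le\eta\le1$. Consider the form
\[
 q_I(z)=\int_I\|\dot z\|^2+\tfrac12\|(A-\lambda)z\|^2-\la z,Uz\ra-\eta\|z\|^2,
\]
with no conditions at the ends of $I$. It is bounded below by $-C\int_I\|z\|^2$ and has discrete spectrum. Let $\Pi_I$ be the projection onto its negative eigenfunctions, and let $n_I(\lambda)$ be their number. Then $q_I(z)\ge-C\|\Pi_Iz\|^2$.

With $\Pi=\bigoplus_I\Pi_I$, the expression \eqref{expand} is at least
\[
 \int_{t_0}^T\Bigl(\tfrac14\|(A-\lambda)z\|^2+T^{-2}\|z\|^2\Bigr)-C\|\Pi z\|^2 .
\]
In view of \eqref{form} this proves \eqref{weighted}. It remains to choose $\lambda$ so that $\sum_In_I(\lambda)$ is small.

Take a basis $z_1,\dots,z_{n_I}$ of the range of $\Pi_I$ that is orthonormal for the form $\int_I\|\dot z\|^2+\eta\|z\|^2$. Put $\varpi(t)=\sum_iz_i(t)\otimes z_i(t)$. Summing the inequalities $q_I(z_i)\le0$ gives
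\[
 n_I\le\int_I\tr\Bigl[\bigl(U+2\eta-\tfrac12(A-\lambda)^2\bigr)\varpi\Bigr]dt .
\]
Since $|I|\ge\eta^{-1/2}$, every unit vector $e$ satisfies
\[
 |\la e,z(t)\ra|^2\le C\eta^{-1/2}\int_I\|\dot z\|^2+\eta\|z\|^2 .
\]
By Bessel's inequality, $0\le\varpi(t)\le C\eta^{-1/2}$ as an operator.

Let $G=\frac14(A-\lambda)^2+\eta$. Completing the square gives $U-G\le\frac14UG^{-1}U$. Hence
\[
 U+2\eta-\tfrac12(A-\lambda)^2\le\tfrac14UG^{-1}U+3\eta\,1\bigl(|A-\lambda|\le\sqrt{12\eta}\bigr).
\]
Both operators on the right are nonnegative, so we may replace $\varpi$ by its upper bound. Now integrate over $\lambda\in[\lambda_0,2\lambda_0]$. We have $\int G^{-1}d\lambda\le C\eta^{-1/2}$. At most $CN$ eigenvalues of $A$ can enter the indicator, each for a set of $\lambda$ of length at most $C\eta^{1/2}$. With \eqref{HS} we get
\[
 \int_{\lambda_0}^{2\lambda_0}n_I\,d\lambda\le\frac C\eta\int_I\|\dot{\bar u}\|^2dt+C\eta|I|N\le CN\bigl(a_I+|I|^{-1}\bigr).
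\]
The sum over $I$ is at most $CN(\delta+1/t_0)$, so a suitable $\lambda$ exists. \qed

\section{Proof of Lemmas \ref{L1} and \ref{L3}}\label{sec:last}

The kernel of $S(t)$ is the convolution of a heat kernel with a biharmonic kernel. Therefore
\[
 \|\nabla^jS(t)\|_{L^1}\le C_j\min\{t^{-j/4},t^{-j/2}\},\qquad
 \|e^{|x|}\nabla^jS(t)\|_{L^1}\le C_jt^{-j/4}e^{Ct}.
\]
Since $f_0$ is Lipschitz, Lemma \ref{L1}(a) follows from \eqref{duh} by the contraction principle and the singular Gronwall inequality.

The same argument, with $(V-\beta)v$ in place of $f_0(u)$, gives the first two bounds in (c). For the third, use the estimate $\|\Delta S(t)\|_{L^a\to L^b}\le Ct^{-3/4}$, valid for $t\le1$ and $0\le1/a-1/b\le1/d$. It raises the integrability from $2$ to $\infty$ in finitely many steps.

For (b), write
\[
 \nabla^ju(t)=\nabla^jS(t)g+\int_0^t\nabla\Delta S(t-s)\,\nabla^{j-1}f_0(u(s))\,ds .
\]
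The norm $\|\nabla^3S(t)\|_{L^1}$ is integrable over $(0,\infty)$. Induction on $j$ gives the bound $C_n\Gamma^j$. With Minkowski's and H\"older's inequalities it also gives the moment bounds.

The bound $C_n$ holds for $t\ge2^{j-n}\Gamma^2$, again by induction on $j$. The first term is at most $Ct^{-j/2}\Gamma$. In the integral we put all derivatives on the kernel for $s\le t/2$, and we use the inductive hypothesis for $s\ge t/2$. \qed

\medskip
Lemma \ref{L3} follows by the Dirichlet quotient method of Agmon and Nirenberg \cite{AN}. As long as $\psi\ne0$, put
\[
 q=C_1-\frac{\la\psi,A_V\psi\ra}{\|\psi\|^2}.
\]
By \eqref{form} we can choose $C_1$ so that $q\ge1+\frac12\|\Delta\psi\|^2/\|\psi\|^2$. Differentiating and using the Cauchy--Schwarz inequality, we find
\[
 \dot q\ge-\frac{|\la\psi,\dot A_V\psi\ra|}{\|\psi\|^2}\ge-\Gamma\frac{\|\nabla\psi\|^2}{\|\psi\|^2}\ge-\Gamma\sqrt{2q},\qquad
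 \frac d{dt}\log\|\psi\|\le q .
\]
Thus $\sqrt{q(t)}\le\sqrt{q(t_1)}+\Gamma t_0$ for $t\le t_1\le t_0$. Just before $t_0$ the function $\psi$ is smooth and nonzero. So $q$ stays bounded backward in time, and $\psi$ cannot vanish.

If $\la\psi,A_V\psi\ra\ge0$ at time $t_0$, then $q(t_0)\le C_1$. Hence $q\le C\Gamma^2t_0^2$ on $[0,t_0]$, and both estimates follow. \qed

\end{document}
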